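\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[all]{xy}
\usepackage[colorlinks,linkcolor=blue,citecolor=cyan]{hyperref}

\numberwithin{equation}{section}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem{num}[equation]{}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\As}{As}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\D}{D}
\newcommand{\EL}{\overline{\mathbb{Q}}_{\ell}}
\newcommand{\RGC}{\mathrm{R}\Gamma_{\mathrm{c}}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\HC}{\mathrm{H}_{\mathrm{c}}}
\newcommand{\Bun}{\mathrm{Bun}}
\newcommand{\Coh}{\mathrm{Coh}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\dv}{\mathrm{div}}
\newcommand{\Aut}{\mathsf{Aut}}
\newcommand{\Lau}{\mathsf{Lau}}
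\newcommand{\AS}{\mathsf{AS}_{\psi}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\W}{\mathsf{W}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\sN}{\mathscr{N}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sT}{\mathscr{T}}
\newcommand{\f}[1]{\mathfrak{#1}}
\newcommand{\lra}{\longrightarrow}

\begin{document}

\title[Quadratic periods of automorphic sheaves]
{On the nonvanishing of quadratic periods of automorphic sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X'/X$ be an \'etale double cover of curves and $E$ an irreducible
local system on $X'$. A theorem of Yifeng Liu says that $E$ is conjugate
self-dual exactly when one of two periods of its automorphic sheaf is
nonzero, and that the Asai local system decides which one. We give a
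short proof, valid in every characteristic. One direction comes from a
self-intersection number in a Hecke stack. The other comes from a single
linear form on the mirabolic period, which we evaluate on an open
substack where all the sheaves involved are local systems. The proof
needs neither the geometric Casselman--Shalika formula nor the geometric
Rankin--Selberg theorem.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

\begin{num}
{\em Classical background.} Let $F'/F$ be a quadratic extension of
global fields, with involution $\sigma$ and quadratic character $\omega$.
A cuspidal representation $\Pi$ of $\mathrm{GL}_n(\mathbb{A}_{F'})$ is
called distinguished if its period along $\mathrm{GL}_{n,F}$ is nonzero.
By unfolding an integral over the mirabolic subgroup, Flicker \cite{Fl1}
related this period to the pole of the Asai $L$-function at $s=1$. Under
a suitable condition on the central character, the period and its twist
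by $\omega\circ\det$ together detect the relation
$\Pi^{\vee}\simeq\Pi^{\sigma}$. See \cite{Fl2}, \cite{GJR} for this and
for the link with base change from unitary groups.
\end{num}

\begin{num}
{\em Geometric setting and Main Theorem.} Let $\mu:X'\to X$ be an \'etale
double cover of connected smooth proper curves over a field $k$, with
involution $\sigma$. As in \cite{Liu}, we take $k$ algebraically closed.
Write $\mu_*\EL=\EL\oplus L_{\mu}$. Let $\Bun_n$ and $\Bun'_n$ be the
stacks of vector bundles of rank $n$ on $X$ and $X'$. Pulling back
bundles gives morphisms $\mu_n:\Bun_n^d\to\Bun_n^{\prime\,2d}$ and
$\sigma_n:\Bun'_n\to\Bun'_n$, where the superscript is the normalized
degree (see \ref{num:notation}). A rank-one local system $L$ on $X$
determines a rank-one local system on $\Bun_1$ by class field theory, and
$\T_L$ denotes its pullback under $\det:\Bun_n\to\Bun_1$.

Let $E$ be an irreducible local system of rank $n$ on $X'$. We write
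$E^{\vee}$ for its dual, $E^{\sigma}$ for $\sigma^*E$, $\As(E)$ for its
Asai local system on $X$, and $\Aut_E$ for its automorphic sheaf on
$\Bun'_n$. The last two are recalled in Section \ref{sec:asai}. Our aim
is a short proof of the following theorem.

\begin{maintheorem}[Liu \cite{Liu}]
For $E$ as above, consider the conditions
\begin{itemize}
\item[$(a)$] $E^{\vee}\simeq E^{\sigma}$;
\item[$(b)$] the Verdier dual $\D\Aut_E$ is isomorphic to
$\sigma_n^*\Aut_E$;
\item[$(c)$]
$\RGC(\Bun_n^{\prime\,0},\Aut_E\otimes\sigma_n^*\Aut_E)\neq0$;
\item[$(d^+)$] $\EL\subset\As(E)$;
\item[$(e^+)$] $\RGC(\Bun_n^0,\mu_n^*\Aut_E)\neq0$;
\item[$(d^-)$] $L_{\mu}\subset\As(E)$;
\item[$(e^-)$] $\RGC(\Bun_n^0,\mu_n^*\Aut_E\otimes\T_{L_{\mu}})\neq0$.
\end{itemize}
Each of $(a)$, $(b)$, $(c)$ is equivalent to ``$(d^+)$ or $(d^-)$''.
Moreover, $(d^+)$ is equivalent to $(e^+)$, and $(d^-)$ is equivalent to
$(e^-)$.
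\end{maintheorem}
\end{num}

\begin{num}
{\em Two properties of periods.} Let $\M_n^d$ be the mirabolic stack,
which classifies a bundle $\sM\in\Bun_n^d$ with a nonzero map
$\Omega_X^{n-1}\to\sM$, and let $\pi:\M_n^d\to\Bun_n^d$ forget the map.
For a rank-one local system $L$ on $X$, put
\[
P_L^d=\RGC(\Bun_n^d,\mu_n^*\Aut_E\otimes\T_L),\qquad
Z_L^d=\RGC\bigl(\M_n^d,\pi^*(\mu_n^*\Aut_E\otimes\T_L)\bigr).
\]
We compute neither complex. The following two statements suffice.

\begin{theorem}\label{the:hecke}
For all integers $d$ and $i$, the constant local system on $X$ with fibre
$\HH^i(P_L^{d+1})$ is a direct summand of
$\HH^i(P_L^d)\otimes\As(E)\otimes L$.

This also holds for the split cover $X\sqcup X\to X$. In that case $E$ is
a pair $(E_1,E_2)$ of irreducible local systems of rank $n$,
$\Aut_E=\Aut_{E_1}\boxtimes\Aut_{E_2}$, $\As(E)=E_1\otimes E_2$, and
$\mu_n$ is the diagonal.
\end{theorem}

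\begin{theorem}\label{the:mira}
If there is a nonzero map $b:\As(E)\otimes L\to\EL$, then $Z_L^d\neq0$
for all $d\geq0$.
\end{theorem}

Theorem \ref{the:hecke} holds because the Euler characteristic of
$\mathbb{P}^{n-1}$ is nonzero. For Theorem \ref{the:mira}, we write
$Z_L^d$ as the compactly supported cohomology of a stack of flags and use
$b$ to construct a linear form on it. To see that this form is nonzero,
it is enough to evaluate it on classes supported in one open substack. So
we never need the stalks of Laumon's sheaf away from the locus where it
is visibly a local system.
\end{num}

\begin{num}
{\em Relation with earlier work.} The only earlier proof known to us is
the one in \cite{Liu}. It identifies $Z_L^d$, up to a shift, with the
cohomology of the symmetric power $(\As(E)\otimes L)^{(d)}$. That formula
carries more information than Main Theorem needs, and we do not reprove
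it. Its proof follows Lysenko's geometric Rankin--Selberg method
\cite{Ly1}, which was later applied to linear periods in \cite{Ly3}. It
uses Drinfeld's compactification, the geometric Casselman--Shalika
formula, and three stratifications with their dimension estimates.
Condition $(c)$ is treated in \cite{Liu} by the main theorem of
\cite{Ly1}. None of these is used here. Besides the six operations, we
use only the standard properties of $\Aut_E$ listed in \ref{num:aut}, on
which \cite{Liu} also relies.

Several of our steps are borrowed. The unfolding in Lemma
\ref{lem:unfold} is the classical one of \cite{Fl1}, in the geometric
form of \cite[Section 3]{Liu}, cut down to an open substack where it is
elementary. The passage from $Z_L^d$ to $P_L^d$ in \ref{num:de} is that
of \cite{Ly2} and \cite[2.1]{Liu}. The two maps in the proof of Theorem
\ref{the:hecke} are analogues of V.~Lafforgue's creation and annihilation
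operators \cite{Laf}. Actions of such correspondences on geometric
periods are studied by S.~Liu and Z.~Wang \cite{LW}, and for the split
cover ours are the diagonal correspondences of Wang \cite{Wa1},
\cite{Wa2}. What we add is their use on a nonsplit cover, where they
separate $(d^+)$ from $(d^-)$, and the proof of nonvanishing by Lemma
\ref{lem:form} and the diagram in \ref{num:end}.
\end{num}

\begin{num}
{\em Plan of the paper.} Section \ref{sec:asai} recalls the objects
involved. Section \ref{sec:steps} deduces Main Theorem from Theorems
\ref{the:hecke} and \ref{the:mira}. The first of these is proved in
Section \ref{sec:hecke}, and the second in Sections \ref{sec:form} and
\ref{sec:unfold}.
\end{num}

\begin{num}\label{num:notation}
{\em Notation and conventions.} We use the sheaf theories of \cite{Liu}.
If $k$ has characteristic $p>0$, these are constructible $\EL$-complexes
on Artin stacks \cite{LO}, with $\ell\neq p$, and $\AS$ is the
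Artin--Schreier sheaf of a nontrivial character $\psi$ of $\mathbb{F}_p$.
The case $p=2$ is allowed. In characteristic $0$, read holonomic
$\mathscr{D}$-modules throughout, with the trivial connection for $\EL$
and the exponential module for $\AS$. Functors are derived, restrictions
are $*$-restrictions, and Tate twists are omitted. In families, quotients
by subsheaves are required to be flat over the base.

The normalized degree of a bundle of rank $n$ on a curve of genus $g$ is
its degree minus $n(n-1)(g-1)$. We write $X^{(d)}$ for the scheme of
effective divisors of degree $d$, and $V^{(d)}$ for the symmetric power
of a local system $V$. Over reduced divisors $V^{(d)}$ is a local system,
with fibre $\bigotimes_{x\in D}V_x$ at $D$. A prime marks the analogue
for $X'$ of a stack or morphism defined for $X$.
\end{num}

\section{Asai local systems and automorphic sheaves}\label{sec:asai}

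\begin{num}
{\em The Asai local system.} By definition, $\As(E)$ is the pullback of
$E^{(2)}$ under the map $X\to X^{\prime(2)}$, $x\mapsto\mu^{-1}(x)$. Its
fibre at $\mu(y)$ is $E_y\otimes E_{\sigma y}$, and
$\mu^*\As(E)=E\otimes E^{\sigma}$.

\begin{lem}\label{lem:asai}
If $E^{\vee}\not\simeq E^{\sigma}$, then $\As(E)$ contains neither $\EL$
nor $L_{\mu}$. If $E^{\vee}\simeq E^{\sigma}$, then it contains exactly
one of them, and contains it as a direct summand.
\end{lem}
\begin{proof}
The rank-one local systems trivialized by $\mu$ are $\EL$ and $L_{\mu}$.
In the first case $E\otimes E^{\sigma}$ has no nonzero constant
subsystem, by Schur's lemma. In the second case
$E\otimes E^{\sigma}\simeq\mathcal{E}nd(E)$ is the direct sum of the
scalars and the traceless endomorphisms. By Schur's lemma again, these
are the largest constant subsystem and the kernel of the largest constant
quotient. Hence both descend to $X$.
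\end{proof}
\end{num}

\begin{num}\label{num:laumon}
{\em Laumon's sheaf.} Let $\Coh^e$ be the stack of torsion sheaves of
length $e$ on $X$, with its divisor map $\dv:\Coh^e\to X^{(e)}$. Let
$\Fl^e$ be the stack of flags $0=\sT_0\subset\dots\subset\sT_e$ of
torsion sheaves, with $\sT_i$ of length $i$. Both stacks are smooth and
connected of dimension $0$. The map $\f{p}:\Fl^e\to\Coh^e$ remembering
$\sT_e$ is representable and proper, and it is an $\f{S}_e$-torsor over
the open substack where the divisor is reduced. Let $\f{q}:\Fl^e\to X^e$
record the supports of the $\sT_i/\sT_{i-1}$. Laumon's sheaf \cite{La} on
$\Coh^{\prime\,e}$ is
\[
\Lau_E^e=\bigl(\f{p}'_*\f{q}^{\prime*}E^{\boxtimes e}\bigr)^{\f{S}_e}.
\]
Where the divisor is reduced it is the local system $\dv^*E^{(e)}$, and
it is the intermediate extension of this local system.

Let $\mathcal{Q}^{\prime\,e}$ classify a bundle
$\sM'\in\Bun_n^{\prime\,e}$ together with subsheaves and isomorphisms
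\[
0=\sM'_0\subset\sM'_1\subset\dots\subset\sM'_n\subset\sM',\qquad
t_i:\Omega_{X'}^{n-i}\overset{\sim}{\lra}\sM'_i/\sM'_{i-1}.
\]
This stack is of finite type and has three maps:
\begin{itemize}
\item $\nu:\mathcal{Q}^{\prime\,e}\to\M_n^{\prime\,e}$, given by
$(\sM',t_1)$;
\item $\f{c}':\mathcal{Q}^{\prime\,e}\to\Coh^{\prime\,e}$, given by
$\sM'/\sM'_n$;
\item $\ev=\ev_1+\dots+\ev_{n-1}:\mathcal{Q}^{\prime\,e}\to\mathbb{A}^1$,
where $\ev_j$ is the class of the extension $\sM'_{j+1}/\sM'_{j-1}$ in
$\Ext^1(\Omega_{X'}^{n-j-1},\Omega_{X'}^{n-j})=k$.
\end{itemize}
\end{num}

\begin{num}\label{num:aut}
{\em The automorphic sheaf.} The perverse sheaf $\Aut_E$ is constructed
in \cite{FGV}, using the vanishing theorem proved in \cite{Ga}. It is
nonzero and irreducible on each component of $\Bun'_n$, and it has the
following properties.\footnote{The genus is assumed to be at least $2$ in
\cite{FGV}. In smaller genus an irreducible $E$ has rank $1$, and these
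properties are geometric class field theory.}

\smallskip\noindent
(A1) {\em Hecke property} \cite[1.1]{FGV}. For $e=1,2$, let
$\mathcal{H}'_e$ classify a reduced divisor $D$ of degree $e$ on $X'$ and
bundles $\sM'\subset\sN'$ of rank $n$ such that $\sN'/\sM'$ is a line
bundle on $D$. Let $\f{a}$ and $\f{b}$ send this point to $(D,\sM')$ and
to $\sN'$. Then, over reduced divisors,
\[
\f{a}_!\f{b}^*\Aut_E[e(n-1)]\simeq E^{(e)}\boxtimes\Aut_E .
\]
For $e=1$ this is the Hecke isomorphism. For $e=2$ one iterates it and
takes $\f{S}_2$-invariants; the equivariance of the iterate is part of
the definition of a Hecke eigensheaf.

\smallskip\noindent
(A2) {\em Construction} \cite[Sections 3.1, 6, 9]{FGV}; see also
\cite[2.1]{Ly3}. For $e\geq0$ we have, up to a shift,
\[
\pi^{\prime*}\Aut_E\simeq
\nu_!\bigl(\ev^*\AS\otimes\f{c}^{\prime*}\Lau_E^e\bigr)
\quad\text{on }\M_n^{\prime\,e}.
\]

\smallskip\noindent
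(A3) {\em Support} \cite[Lemma 3.3 and Section 9]{FGV}. For $e$ large,
$\Aut_E$ vanishes at every $\sM'\in\Bun_n^{\prime\,e}$ with
$\Hom(\sM',\Omega_{X'}^n)\neq0$. Thus it is extended by zero from an open
substack of finite type in each large degree, and then in each degree by
(A1). In particular, all our periods are computed on stacks of finite
type.

\smallskip\noindent
(A4) {\em Symmetries.} We have $\sigma_n^*\Aut_E\simeq\Aut_{E^{\sigma}}$
and $\D\Aut_E\simeq\Aut_{E^{\vee}}$.

\smallskip
The first isomorphism in (A4) is transport of structure. The second is
well known, and we recall the reason. For $e$ large, over a dense open
substack of $\Bun_n^{\prime\,e}$, the complex in (A2) arises from
$\Lau_E^e$ by a smooth pullback, Fourier transforms and intermediate
extensions \cite[Sections 3 and 5]{FGV}. So duality replaces $(E,\psi)$
by $(E^{\vee},\psi^{-1})$, and replacing $t_i$ by $(-1)^{i-1}t_i$
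restores $\psi$. As $\pi'$ is smooth with connected fibres over this
substack, irreducibility gives the isomorphism in degree $e$. The Hecke
functor at a point commutes with $\D$, so (A1) and irreducibility carry
it to all lower degrees.
\end{num}

\section{Deduction of Main Theorem}\label{sec:steps}

In this section we assume Theorems \ref{the:hecke} and \ref{the:mira}.
Take $L=\EL$ for the sign $+$ and $L=L_{\mu}$ for the sign $-$. Then
$L\simeq L^{\vee}$, and $(e^{\pm})$ says that $P_L^0\neq0$.

\begin{num}\label{num:ed}
{\em Proof of $(e^{\pm})\Longrightarrow(d^{\pm})$.} If $P_L^0\neq0$, then
Theorem \ref{the:hecke} with $d=-1$ gives a nonzero map
$\EL\to\As(E)\otimes L$. Hence $L\subset\As(E)$.
\end{num}

\begin{num}\label{num:de}
{\em Proof of $(d^{\pm})\Longrightarrow(e^{\pm})$.} By Lemma
\ref{lem:asai}, $L$ is a direct summand of $\As(E)$. So $Z_L^d\neq0$ for
all $d\geq0$, by Theorem \ref{the:mira}. Take $d$ large. By (A3),
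$\mu_n^*\Aut_E$ vanishes outside the open substack of $\Bun_n^d$ where
$\Hom(\sM,\Omega_X^n)=0$, that is, where $\Ext^1(\Omega_X^{n-1},\sM)=0$.
Over this substack, $\M_n^d$ is the complement of the zero section in a
vector bundle of some rank $\rho$. This gives a distinguished triangle
\[
Z_L^d\lra P_L^d[-2\rho]\lra P_L^d\overset{+1}{\lra},
\]
so $P_L^d\neq0$. By Theorem \ref{the:hecke}, $P_L^{j+1}\neq0$ implies
$P_L^j\neq0$ for every $j$. Hence $P_L^0\neq0$.
\end{num}

\begin{num}
{\em The remaining equivalences.} By Lemma \ref{lem:asai}, $(a)$ is
equivalent to ``$(d^+)$ or $(d^-)$''. By (A4), $(a)$ implies $(b)$.

Assume $(b)$. Let $\mathcal{V}\subset\Bun_n^{\prime\,0}$ be an open
substack of finite type outside which $\Aut_E$ vanishes, and put
$K=\Aut_E|_{\mathcal{V}}\neq0$. The complex in $(c)$ is
$\RGC(\mathcal{V},K\otimes\D K)$. Its dual is $\mathrm{RHom}(K,K)$, in
which the identity is a nonzero class. So $(c)$ holds.

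Assume $(c)$. Apply Theorem \ref{the:hecke} to the split cover of $X'$
and the pair $(E,E^{\sigma})$, with $L$ trivial and $d=-1$. As in
\ref{num:ed}, we get $\EL\subset E\otimes E^{\sigma}$. This is a nonzero
map $E^{\vee}\to E^{\sigma}$, and $(a)$ follows by irreducibility.\qed
\end{num}

\section{Self-intersection in the Hecke stack}\label{sec:hecke}

In this section the cover may be split. Put $r=n-1$.

\begin{num}
{\em The Hecke stack and its diagonal.} Let $\mathcal{H}$ classify a
point $x\in X$, a bundle $\sM\in\Bun_n^d$, and a bundle
$\sN'\supset\mu^*\sM$ such that $\sN'/\mu^*\sM$ is a line bundle on
$\mu^{-1}(x)$. The projection $\mathcal{H}\to X\times\Bun_n^d$ is a base
change of the map $\f{a}$ in (A1) for $e=2$. It is smooth and proper with
fibres $\mathbb{P}^r\times\mathbb{P}^r$. Let $F$ be the tensor product on
$\mathcal{H}$ of the pullbacks of $\Aut_E$, $L$ and $\T_L$ through
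$\sN'$, $x$ and $\sM$ respectively. For the projection
$f:\mathcal{H}\to X$, base change and (A1) give
\begin{equation}\label{eq:push}
f_!F[2r]\simeq P_L^d\otimes\As(E)\otimes L .
\end{equation}
In the split case, use (A1) with $e=1$ on each sheet and the K\"unneth
formula.

Let $\Delta$ classify $(x,\sM\subset\sN)$, where $\sM\in\Bun_n^d$,
$\sN\in\Bun_n^{d+1}$ and $\sN/\sM$ is a line bundle on $x$. Setting
$\sN'=\mu^*\sN$ defines $\iota:\Delta\to\mathcal{H}$. \'Etale locally on
$X$, this is the diagonal of the $\mathbb{P}^r$-bundle
$\Delta\to X\times\Bun_n^d$. So it is a closed immersion of smooth
stacks, of codimension $r$. Let $N_{\iota}$ be its normal bundle. The
other projection
\[
h:\Delta\lra X\times\Bun_n^{d+1},\qquad
(x,\sM\subset\sN)\longmapsto(x,\sN),
\]
is also a $\mathbb{P}^r$-bundle. Since $\det\sN=(\det\sM)(x)$, the Hecke
property in rank one gives
\begin{equation}\label{eq:restrict}
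\iota^*F\simeq h^*G,\qquad\text{where }
G=\EL\boxtimes(\mu_n^*\Aut_E\otimes\T_L).
\end{equation}

\begin{lem}\label{lem:chern}
The class $c_r(N_{\iota})$ has degree $(-1)^rn$ on each fibre of $h$.
\end{lem}
\begin{proof}
Fix $x$. For fixed $\sM$, to give $\sN$ is to give a line
$\sN/\sM\subset\sM(x)/\sM$. The normal bundle of a diagonal is the
relative tangent bundle, so over $x$ we have
$N_{\iota}\simeq\mathcal{H}om(\sN/\sM,\sM(x)/\sN)$. Now fix $\sN$
instead. The fibre of $h$ is the space of hyperplanes $S=\sM/\sN(-x)$ in
$V=\sN/\sN(-x)$. We have $\sN/\sM=V/S$, and a uniformizer at $x$
identifies $\sM(x)/\sN$ with $S$. Thus $N_{\iota}$ restricts to
$\mathcal{H}om(V/S,S)$, the cotangent bundle of $\mathbb{P}^r$. Its top
Chern class has degree $(-1)^r(r+1)$.
\end{proof}
\end{num}

\begin{num}
{\em Proof of Theorem \ref{the:hecke}.} Tensor the Gysin and restriction
maps $\iota_*\EL\to\EL[2r]\to\iota_*\EL[2r]$ with $F$. By
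\eqref{eq:restrict} we obtain
\[
\iota_*h^*G\lra F[2r]\lra\iota_*h^*G[2r].
\]
By the self-intersection formula, the composite is multiplication by
$c_r(N_{\iota})$. Apply $f_!$, and note that $f\circ\iota$ is $h$
followed by the projection to $X$. Compose on the left with the map
induced by the unit $G\to h_*h^*G$, and on the right with the map induced
by the trace $h_*h^*G[2r]\to G$. By \eqref{eq:push}, the result is a pair
of maps of complexes on $X$,
\[
P_L^{d+1}\otimes\EL\lra P_L^d\otimes\As(E)\otimes L
\lra P_L^{d+1}\otimes\EL .
\]
By the projection formula and Lemma \ref{lem:chern}, their composite is
multiplication by $(-1)^rn$. This is invertible, since the coefficients
have characteristic $0$. Taking cohomology sheaves proves the
theorem.\qed
\end{num}

\section{A linear form on Laumon's sheaf}\label{sec:form}

From now on $X'$ is connected. We fix $d\geq0$ and a nonzero map
$b:\As(E)\otimes L\to\EL$, which is then nonzero on every fibre.

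\begin{num}
{\em Extending the symmetric power of $b$.} Let
$\mu_0:\Coh^d\to\Coh^{\prime\,2d}$ be the pullback of torsion sheaves,
and put
\[
\mathsf{S}=\mu_0^*\Lau_E^{2d}\otimes\dv^*L^{(d)} .
\]
Where the divisor is reduced, $\mathsf{S}$ is a local system. Its fibre
over $x_1+\dots+x_d$ is $\bigotimes_i(\As(E)\otimes L)_{x_i}$.

\begin{lem}\label{lem:form}
There is a morphism $\beta:\mathsf{S}\to\EL$ on all of $\Coh^d$ which is
a surjection of local systems where the divisor is reduced.
\end{lem}
\begin{proof}
The stack $\widetilde{\Fl}=\Fl^d\times_{X^d}X^{\prime\,d}$ classifies a
flag $\sT_{\bullet}$, with supports $(x_1,\dots,x_d)$, and points
$y_i\in X'$ above the $x_i$. The projection $u:\widetilde{\Fl}\to\Coh^d$
is a representable proper map between smooth stacks of dimension $0$.
Hence $u^!\EL=\EL$, and there is a trace map $u_*\EL\to\EL$. Where the
divisor is reduced, $u$ is finite \'etale of degree $2^dd!$, and the
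trace is the sum over the fibre.

The sheaf $\mu^*(\sT_i/\sT_{i-1})$ is the direct sum of two sheaves of
length one, at $y_i$ and at $\sigma y_i$. So $\mu^*\sT_{\bullet}$ has a
unique refinement to a complete flag with supports
$(y_1,\sigma y_1,\dots,y_d,\sigma y_d)$. This defines
$v:\widetilde{\Fl}\to\Fl^{\prime\,2d}$ with $\f{p}'\circ v=\mu_0\circ u$.
The inclusion of $\Lau_E^{2d}$ in
$\f{p}'_*\f{q}^{\prime*}E^{\boxtimes2d}$ is adjoint to a map
$\f{p}^{\prime*}\Lau_E^{2d}\to\f{q}^{\prime*}E^{\boxtimes2d}$. Pull this
map back by $v$, tensor it with $u^*\dv^*L^{(d)}$, and apply $b$ at each
$x_i$. Writing $w:\widetilde{\Fl}\to X^d$ for the projection, we get
\[
\gamma:u^*\mathsf{S}\lra w^*(\As(E)\otimes L)^{\boxtimes d}
\xrightarrow{\ b^{\boxtimes d}\ }\EL .
\]
Define $\beta$ as the composite
\[
\mathsf{S}\lra u_*u^*\mathsf{S}\xrightarrow{\ u_*\gamma\ }u_*\EL\lra\EL .
\]
At a torsion sheaf with reduced divisor $x_1+\dots+x_d$, every point of
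the fibre of $u$ contributes the same form $\bigotimes_ib_{x_i}$. Indeed,
this form does not depend on the order of the $x_i$, and it does not
depend on the $y_i$ because $b$ is defined on $X$. So the stalk of
$\beta$ is $2^dd!\bigotimes_ib_{x_i}$, which is nonzero.
\end{proof}
\end{num}

\section{Unfolding over an open substack}\label{sec:unfold}

\begin{num}
{\em Descent of flags.} Let
$\Y_1=\mathcal{Q}^{\prime\,2d}\times_{\M_n^{\prime\,2d}}\M_n^d$. This
stack is of finite type. It classifies a bundle $\sM\in\Bun_n^d$ and a
flag $(\sM'_i,t_i)$ in $\mu^*\sM$ as in \ref{num:laumon}, such that $t_1$
comes from $X$. On $\Y_1$ put
\[
\W=\ev^*\AS\otimes\f{c}^{\prime*}\Lau_E^{2d}\otimes\T_L ,
\]
where $\T_L$ is pulled back through $\sM$. By (A2) and base change,
\begin{equation}\label{eq:Z}
Z_L^d\simeq\RGC(\Y_1,\W)\quad\text{up to a shift.}
\end{equation}

Let $\sL$ be the kernel of $\tr:\mu_*\sO_{X'}\to\sO_X$. \'Etale locally
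it is generated by $(1,-1)\in\sO_X\oplus\sO_X$. So, in every
characteristic, it is a line bundle and $\mu^*\sL\to\sO_{X'}$ is an
isomorphism. Put
\[
\sA_i=\Omega_X^{n-i}\otimes\sL^{1-i},\qquad\text{so that}\quad
\mu^*\sA_i=\Omega_{X'}^{n-i}.
\]
For $1\leq j\leq n$, let $\Y_j\subset\Y_1$ be the substack where
$(\sM'_i,t_i)_{i\leq j}$ is the pullback of a flag
$0=\sM_0\subset\dots\subset\sM_j\subset\sM$ with isomorphisms
$\sA_i\simeq\sM_i/\sM_{i-1}$.

At a point of $\Y_j$ with $j<n$, put $\sN=\sM/\sM_j$ and
$\sF=\sN\otimes\sA_j^{-1}\otimes\Omega_X$. Then $t_{j+1}$ is a section of
$\mu^*\sF$. Since $\sF\otimes\sL=\sN\otimes\sA_{j+1}^{-1}$, the sequence
\[
0\lra\Hom(\sA_{j+1},\sN)\xrightarrow{\ \mu^*\ }\HH^0(X',\mu^*\sF)
\xrightarrow{\ \tr\ }\HH^0(X,\sF)
\]
is exact. Hence $\Y_{j+1}$ is cut out in $\Y_j$ by the equation
$\tr(t_{j+1})=0$. This is a closed condition, as $\sF$ is flat over the
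base and $X$ is projective.

Let $\epsilon$ be the class of the extension $\sM/\sM_{j-1}$ in
$\Ext^1(\sN,\sA_j)=\Ext^1(\sF,\Omega_X)$. This space is Serre dual to
$\HH^0(X,\sF)$. The extension $\sM'_{j+1}/\sM'_{j-1}$ is the pullback of
$\mu^*\epsilon$ along $t_{j+1}$. Serre duality is compatible with the
trace, so on $\Y_j$ we have
\begin{equation}\label{eq:ev}
\ev_j=\langle\mu^*\epsilon,t_{j+1}\rangle_{X'}
=\langle\epsilon,\tr(t_{j+1})\rangle_X .
\end{equation}
In particular, $\ev$ vanishes on $\Y_n$.
\end{num}

\begin{num}
{\em The open substack.} Let $\Y_j^{\circ}\subset\Y_j$ be the open
substack where $\mu^*\sM/\sM'_{n-1}$ is a line bundle and the divisor of
$\mu^*\sM/\sM'_n$ is reduced. On it, $\W$ is a local system.

\begin{lem}\label{lem:unfold}
The restriction map $\RGC(\Y_1^{\circ},\W)\to\RGC(\Y_n^{\circ},\W)$ is an
isomorphism.
\end{lem}
\begin{proof}
It suffices to show that
$\RGC(\Y_j^{\circ}\smallsetminus\Y_{j+1}^{\circ},\W)=0$ for $1\leq j<n$.
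Send a point of this stack to the following pair of data:
\begin{itemize}
\item the bundle $\sM_j$, with its flag and the isomorphisms
$\sA_i\simeq\sM_i/\sM_{i-1}$;
\item the sheaf $\sN=\sM/\sM_j$, with the flag
$(\sM'_i/\sM'_j,t_i)_{i>j}$ in $\mu^*\sN$.
\end{itemize}
Here $\sN$ is locally free, because $\mu^*\sN$ is an iterated extension
of line bundles. So every extension of $\sN$ by $\sM_j$ is a vector
bundle. Moreover, the conditions defining
$\Y_j^{\circ}\smallsetminus\Y_{j+1}^{\circ}$ in $\Y_j$ involve only the
second datum. Thus each nonempty fibre of our map is the whole stack of
extensions of $\sN$ by $\sM_j$. This is the quotient of
$\Ext^1(\sN,\sM_j)$ by the trivial action of $\Hom(\sN,\sM_j)$.

Along such a fibre, the torsion sheaf $\mu^*\sM/\sM'_n$, the line bundle
$\det\sM$, and the functions $\ev_i$ with $i\neq j$ are constant. By
\eqref{eq:ev}, $\ev_j$ is a linear form on $\Ext^1(\sN,\sM_j)$. It is
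nonzero, since $\tr(t_{j+1})\neq0$ and
$\Ext^1(\sN,\sM_j)\to\Ext^1(\sN,\sA_j)$ is surjective. As
$\RGC(\mathbb{A}^1,\AS)=0$, the compactly supported cohomology of $\W$
vanishes on every fibre. The lemma follows by base change.
\end{proof}
\end{num}

\begin{num}\label{num:end}
{\em Proof of Theorem \ref{the:mira}.} A point of $\Y_n$ consists of an
iterated extension $\sM_n$ of the line bundles $\sA_i$, a torsion sheaf
$\sT\in\Coh^d$, and an extension $\sM$ of $\sT$ by $\sM_n$ which is
locally free. The pairs $(\sM_n,\sT)$ form a smooth connected stack, and
the spaces $\Ext^1(\sT,\sM_n)$ form a vector bundle of rank $nd$ over it.
So $\Y_n$ is smooth and connected, of some dimension $m$. The open
substack $\Y_n^{\circ}$ is nonempty: it contains
$\sA_1\oplus\dots\oplus\sA_{n-1}\oplus\sA_n(D)$ for every reduced divisor
$D$ of degree $d$.

Let $\f{c}:\Y_n\to\Coh^d$ remember $\sT$. On $\Y_n$ we have $\ev=0$ and
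$\f{c}'=\mu_0\circ\f{c}$. Also
$\det\sM=(\sA_1\otimes\dots\otimes\sA_n)(\dv\,\sT)$, so $\T_L$ pulls back
to a local system isomorphic to $\f{c}^*\dv^*L^{(d)}$. Therefore
$\W|_{\Y_n}\simeq\f{c}^*\mathsf{S}$, and Lemma \ref{lem:form} gives a
morphism $\beta:\W|_{\Y_n}\to\EL$. Restriction to closed substacks and
extension by zero from open substacks yield a commutative diagram
\[
\xymatrix{
\HC^{2m}(\Y_1^{\circ},\W)\ar[r]^-{\sim}\ar[d] &
\HC^{2m}(\Y_n^{\circ},\W)\ar@{->>}[r]^-{\beta}\ar[d] &
\HC^{2m}(\Y_n^{\circ},\EL)\ar[d]^-{\wr}\\
\HC^{2m}(\Y_1,\W)\ar[r] &
\HC^{2m}(\Y_n,\W)\ar[r]^-{\beta} &
\HC^{2m}(\Y_n,\EL).}
\]
The first arrow in the top row is bijective by Lemma \ref{lem:unfold}.
The second is surjective, because on $\Y_n^{\circ}$ the map $\beta$ is a
surjection of local systems, and $\HC^{2m+1}$ of its kernel vanishes. By
Poincar\'e duality, the right vertical arrow is an isomorphism of
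one-dimensional spaces. So the bottom row is a nonzero linear form on
$\HC^{2m}(\Y_1,\W)$. By \eqref{eq:Z}, $Z_L^d\neq0$.\qed

\begin{remark}
Outside $\Y_j^{\circ}$ the sheaf $\sN$ may have torsion. Then only some
of its extensions by $\sM_j$ are vector bundles, and the argument of
Lemma \ref{lem:unfold} does not apply. A computation of $Z_L^d$ has to
control these points. The diagram above asks only that $\beta$ be defined
on all of $\Y_n$.
\end{remark}
\end{num}

\end{document}
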